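# Bounded solutions of asymmetric oscillations with non-smooth forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Littlewood's boundedness problem for $x''+ax^+-bx^-=f(t)$, where $x^\pm=\max\{\pm x,0\}$, $a,b>0$ and $f$ is $2\pi$-periodic. The available boundedness theorems require either analyticity of $f$, or at least four derivatives together with a twist condition. We assume only that $f\in L^p$ for some $p>1$, so that every continuous forcing is allowed. With no further condition on $a$, $b$ or $f$, we prove that all solutions of $x''+ax^+-bx^-=f(\Omega t)$ are bounded for every driving frequency $\Omega$ outside a set of Hausdorff dimension less than one. We also prove that the boundedness theorems of Ortega and Liu hold for all such $f$. As an application, we locate the boundedness threshold of $x''+4x^+-x^-=\mu+\operatorname{sgn}\cos 4t$.

*Keywords:* Asymmetric oscillators; Boundedness; Invariant curves; Non-smooth forcing

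## 1. Introduction

Littlewood [13] asked for conditions under which all solutions of $x''+g(x)=f(t)$, with $f$ periodic, are bounded. In the superlinear case very little regularity of $f$ is needed. Morris [16] proved boundedness for $g(x)=2x^3$ and piecewise continuous $f$. Polynomial nonlinearities with smooth periodic coefficients were treated by Dieckerhoff and Zehnder [4], and Lai [7] has recently found sharp regularity thresholds for them.

When $g$ grows linearly, resonance becomes possible and much more smoothness has been required. The basic example is the asymmetric oscillator
$$x''+ax^+-bx^-=f(t),\tag{1.1}$$
where $a,b>0$ and $f$ is defined on $\mathbb T=\mathbb R/2\pi\mathbb Z$. It goes back to Fučík [5] and Dancer [3] and is used to model suspension bridges [8]. Solutions are understood in the sense of Carathéodory, and a solution is *bounded* if $\sup_{\mathbb R}(|x|+|x'|)<\infty$.

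Let $C$ solve the unforced equation with $C(0)=1$, $C'(0)=0$. Its period is $2\pi\omega_0$, where
$$\omega_0=\frac12\Big(\frac1{\sqrt a}+\frac1{\sqrt b}\Big).$$
For $a\ne b$, Ortega [19] proved that all solutions are bounded if $f$ is $C^4$-close to $1$. The later results depend on the arithmetic of $\omega_0$.

If $\omega_0$ is irrational, Ortega [21] obtained boundedness for $f\in C^4$ with nonzero mean. A zero mean was allowed by Li and Li [10], for analytic $f$ and under the Bruno condition.

If $\omega_0=n/m$ in lowest terms, the relevant object is the discriminant
$$\Phi_f(\theta)=\int_0^{2\pi}C(\omega_0\theta+nt)f(nt)\,dt .$$
Liu [14] proved boundedness when $f\in C^6$ and $\Phi_f$ has no zeros. Alonso and Ortega [1] found unbounded solutions when $\Phi_f$ has a simple zero. For analytic $f$, degenerate zeros were treated by Li and Li [11], and the case $\Phi_f\equiv0$ was studied by Liang and Li [12].

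These results leave two basic questions. Do the boundedness theorems hold for continuous forcing, as Morris' theorem does? And is boundedness the rule for an arbitrary forcing, when no twist condition is available? Our main results answer both.

**Theorem 1.1.** *For every $p>1$ there is $d<1$ with the following property. For all $a,b>0$ and all $f\in L^p(\mathbb T)$, the set of $\Omega>0$ for which*
$$x''+ax^+-bx^-=f(\Omega t)\tag{1.2}$$
*has an unbounded solution has Hausdorff dimension at most $d$. In particular, for each $f\in L^p(\mathbb T)$, all solutions of (1.1) are bounded for almost every $(a,b)$.*

**Theorem 1.2.** *Let $a\ne b$ and $f\in L^p(\mathbb T)$, $p>1$. All solutions of (1.1) are bounded in each of the following cases:*

*(1) $\omega_0$ is irrational and $\int_0^{2\pi}f\,dt\neq0$;*

*(2) $\omega_0$ is rational and $\Phi_f$ has no zeros.*

By the resonance results above, the exceptional set in Theorem 1.1 cannot be removed. For analytic $f$ it is smaller, by [10]. We do not know whether the theorems hold for $p=1$.

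The proof has two parts. First, we gain two derivatives. The usual successor map is based on the section $x=0$ and has only one derivative more than $f$. We subtract a particular solution of the linear equation valid for $x>0$, and take a section in that half-plane. The derivative of the new return map sees the corner of the nonlinearity only through the crossing times. As a result, this map has three derivatives more than $f$.

Second, we prove an invariant curve theorem that needs no twist and fewer than three derivatives. The theorems of Moser [17] and Rüssmann [22] need more than three. Herman's theorem [6] works in class $C^3$, but it requires twist and rotation numbers of constant type, which form a null set. We let an external parameter move the frequency, a standard device in KAM theory [2]. At each step of the iteration we also discard the parameters for which the *perturbation itself* has a large resonant part. An estimate in mean square shows that few parameters are lost, and this saves half a derivative.

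The proof of that estimate adapts the positive commutator method of Mourre [18], and is related to the approach of Montgomery and Vaughan [15] to the large sieve. Averaging over frequencies also gains half a derivative in [7], where it is used to select an annulus before a classical twist theorem is applied. The iteration uses Moser's analytic smoothing [23] and works with generating functions, in the spirit of [9].

Ortega [20] considered $x''+4x^+-x^-=\mu+\cos4t$, whose threshold is $|\mu|=1/45$. We can now treat its square-wave analogue.

**Theorem 1.3.** *Let $\mu_*=1+\frac{\sqrt2}{3}\big(1-8\sin\frac\pi8\big)\approx0.0282$. All solutions of*
$$x''+4x^+-x^-=\mu+\operatorname{sgn}\cos4t\tag{1.3}$$
*are bounded if $|\mu|>\mu_*$. There are unbounded solutions if $|\mu|<\mu_*$.*

Section 2 constructs the return map and determines its regularity. Section 3 contains the small divisor estimate, and Section 4 the invariant curve theorem. Theorems 1.1 and 1.2 are proved in Section 5, and Theorem 1.3 in Section 6.

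## 2. The return map

In this section we describe the large solutions of (1.1) by a generating function. We write $[g]$ for the mean of a periodic function, $\hat g_k$ for its Fourier coefficients, and $c$ for positive constants.

For $0<\eta<\frac12$ and an integer $k\ge0$, set
$$X^{k+\eta}=C^{k+\eta}\cap H^{k+\frac12+\eta},$$
with norm $\|\cdot\|_{k+\eta}$, on a compact box or annulus. In one variable this is just the Sobolev space. We use two standard facts.

**(X1)** The space $X^\eta$ is an algebra containing the Lipschitz functions. It is preserved by applying smooth functions, by adding dummy variables, and by bi-Lipschitz changes of variables. This is immediate from the Hölder and Slobodeckij seminorms. By the chain rule, for $k\ge1$ the space $X^{k+\eta}$ is preserved by products, by smooth functions, by composition with diffeomorphisms of class $X^{k+\eta}$, and by inverting such diffeomorphisms. Bounded sets go to bounded sets, provided the bi-Lipschitz constants stay bounded.

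**(X2)** A bounded family in $X^{k+\eta}$ that converges uniformly also converges in $X^{k+\eta/2}$.

Fix $0<\eta<\min\{\frac12,1-\frac1p\}$. Then $f\in H^{-1/2+\eta}$, by Sobolev embedding. We allow $a$ and $b$ to depend smoothly on a parameter $\lambda$ in a compact interval, and put $T=2\pi\omega_0$.

**Step 1: Change of the unknown.** Choose $N$ with $N^2>\max a$, and set
$$f_0=\sum_{|k|\le N}\hat f_ke^{ikt},\qquad q=\sum_{|k|>N}\frac{\hat f_k}{a-k^2}\,e^{ikt}.$$
Then $q''+aq=f-f_0$. Moreover, $q$ is a smooth function of $\lambda$ with values in $H^{3/2+\eta}\subset C^1$. The substitution $x=q+u/\varepsilon$ turns (1.1) into
$$u''+au+(a-b)(u+\varepsilon q)^-=\varepsilon f_0,\tag{2.1}$$
which has the Hamiltonian
$$\mathcal H=\tfrac12u'^2+\tfrac a2u^2-\tfrac{a-b}2\big((u+\varepsilon q)^-\big)^2-\varepsilon f_0u .$$
Where $u+\varepsilon q>0$, the equation is linear and its forcing is smooth.

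**Step 2: The generating function.** Start at time $t$ with $u=A>0$ and $u'=0$. We use as coordinate the energy
$$E=\tfrac a2A^2-\varepsilon f_0(t)A,$$
restricted to an arbitrary compact subinterval of $(0,\infty)$.

For small $\varepsilon$, the solution is $C^1$-close to $AC(\cdot-t)$. Hence $u+\varepsilon q$ has exactly two zeros $t_1<t_2$, both simple, before $u$ reaches its next maximum at a time $t_3$. Let $E_3$ be the energy at that time. The return map is
$$F_\varepsilon(t,E)=(t_3,E_3),\qquad F_0(t,E)=(t+T,E).$$
The equation is linear between crossings, and the crossings are transversal. So all these quantities are $C^1$ functions of $(t,E,\lambda,\varepsilon)$.

Put
$$\mathcal W=\int_t^{t_3}(u'^2-\mathcal H)\,ds+E_3(t_3-t),\qquad \Lambda=\int_t^{t_3}\partial_\lambda\mathcal H\,ds .$$
The first variation formula for the action gives
$$d\mathcal W=(E-E_3)\,dt+(t_3-t)\,dE_3-\Lambda\,d\lambda-\Big(\int_t^{t_3}\partial_\varepsilon\mathcal H\,ds\Big)d\varepsilon.\tag{2.2}$$
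Thus $\mathcal W$, regarded as a function of $(t,E_3,\lambda)$, is periodic in $t$ and generates $F_\varepsilon$. For $\varepsilon=0$ we have $\int u'^2=ET$, so $\mathcal W=TE_3$.

**Step 3: Regularity.** Define
$$w(t)=\int_0^T\big(C(s)f_0(t+s)-(a-b)C^-(s)q(t+s)\big)\,ds .$$
The second derivative of $C^-\mathbf 1_{[0,T]}$ is a finite measure, so $w\in H^{7/2+\eta}$.

**Lemma 2.1.** *We have $\mathcal W(t,E,\lambda)=TE+\varepsilon\mathcal V_\varepsilon(t,E,\lambda)$. As $\varepsilon\to0$, the functions $\mathcal V_\varepsilon$ are bounded in $X^{3+\eta}$ and converge uniformly to $\sqrt{2E/a}\;w(t)$.*

*Proof.* The convergence follows from the last term of (2.2), because $\partial_\varepsilon\mathcal H=(a-b)u^-q-f_0u$ at $\varepsilon=0$.

To prove the bound, write $\mathbf z=(t,E,\lambda)$. Let $\mathcal B$ be the class of families $\phi^0(\mathbf z)+\varepsilon\phi^1_\varepsilon(\mathbf z)$ with $\phi^0$ smooth and $\phi^1_\varepsilon$ bounded in $X^{1+\eta}$. By (X1), smooth functions of elements of $\mathcal B$ belong to $\mathcal B$.

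Call a function of $(s,\mathbf z)$ *separated* if it is a finite sum of terms $\phi(\mathbf z)e(s,\lambda)$. Here $\phi\in\mathcal B$, and $e$ is either smooth or $\varepsilon$ times a smooth function of $\lambda$ with values in $H^{3/2+\eta}_{\rm loc}$. Call $s_*\in\mathcal B$ an *admissible time* if, for $\varepsilon=0$, it equals $t$ plus a function of $\lambda$. Three properties will be used.

(i) The value of a separated function at an admissible time lies in $\mathcal B$. This follows from (X1), since $\mathbf z\mapsto(s_*,E,\lambda)$ is uniformly bi-Lipschitz.

(ii) Products of separated functions are separated, and so are their primitives starting at an admissible time. Consequently, let $y''+ay$ or $y''+by$ be separated, and let the values of $y,y'$ at an admissible time lie in $\mathcal B$. Then variation of constants shows that $y$ and $y'$ are separated.

(iii) Let $\Phi=\Phi^0+\varepsilon\Phi^1$ be separated, and let its smooth part $\Phi^0$ have a simple zero $s^0=t+\sigma(\lambda)$. Then the nearby zero $s_*=s^0+\varepsilon\vartheta$ of $\Phi$ is admissible. Indeed, $\vartheta$ is bounded. Implicit differentiation expresses $D\vartheta$ as a smooth function of $\varepsilon$, $\mathbf z$, $\vartheta$ and the first derivatives of $\Phi^1$ at $s_*$. Hence $\vartheta$ is uniformly Lipschitz. By (X1), the same expression is then bounded in $X^\eta$.

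Apply (i)–(iii) successively on $[t,t_1]$, $[t_1,t_2]$ and $[t_2,t_3]$. We find that $t_1,t_2,t_3$ are admissible and that $u,u'$ are separated on each interval.

Now let $\partial$ be any of $\partial_t,\partial_E,\partial_\lambda$, and let $y=\partial u$ at fixed $s$. Since $u'$ and $u''$ are continuous at $t_1,t_2$, differentiation of the matching conditions shows that $y$ and $y'$ are continuous there. In particular, *no derivative of $t_1$ or $t_2$ appears*. On each interval, $y$ solves an equation as in (ii), and its initial values at $s=t$ are smooth. Therefore $y$ and $y'$ are separated, and
$$\partial t_3=-\frac{y'(t_3)}{u''(t_3)}\in\mathcal B,\qquad \partial\big(u(t_3)\big)=y(t_3)\in\mathcal B .$$
It follows that $\partial E_3\in\mathcal B$.

The integrand of $\Lambda$ is also continuous at $t_1,t_2$. So $\partial\Lambda$ consists of integrals of separated functions and of boundary terms at $t$ and $t_3$. Hence $\partial\Lambda\in\mathcal B$.

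We have shown that $t_3$, $E_3$ and $\Lambda$ differ from their values at $\varepsilon=0$ by $\varepsilon$ times families bounded in $X^{2+\eta}$. By (X1), the same holds in the variables $(t,E_3,\lambda)$. Formula (2.2) completes the proof. ∎

**Step 4: The averaged term.** Let $\bar w$ be the sum of those Fourier modes of $w$ that are invariant under $t\mapsto t+T$. If $\omega_0$ is irrational, then
$$\bar w=[w]=[f]\int_0^TC\,ds=2\sqrt a\Big(\frac1a-\frac1b\Big)[f].\tag{2.3}$$
If $\omega_0=n/m$, then $\bar w=\frac1m\sum_{j<m}w(\cdot+jT)$. Using $C''+aC=-(a-b)C^-$ and integrating by parts twice, we obtain
$$\bar w(t)=\frac1m\int_0^{2\pi n}C(s)f(t+s)\,ds=\omega_0\,\Phi_f(-t/\omega_0).\tag{2.4}$$
So in both cases of Theorem 1.2, the function $\bar w$ has no zeros.

## 3. Small divisors in mean square

This section shows that a function evaluated along a moving family of circles has a small resonant part for most values of the parameter.

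Let $\alpha\in\mathbb R$ and $0<\gamma\le1$, and let $\nu\in C^1(\mathbb R)$ have bounded derivative. Put $\omega=\alpha+\gamma\nu(\lambda)$. For functions of $(\theta,\lambda)\in\mathbb T\times\mathbb R$, write
$$g^\omega(\theta,\lambda)=g(\theta+\omega,\lambda),\qquad \nabla g=\frac{g^\omega-g}{\gamma},\qquad d_k=\frac{e^{ik\omega}-1}{\gamma}.$$
In this section $\|\cdot\|$ is the norm of $L^2(\mathbb T\times\mathbb R)$.

**Lemma 3.1.** *Let $0<\tau<\frac12$, and let $\beta$ be a bounded continuous function with*
$$|\nu'+\nabla\beta-1|\le\tau.\tag{3.1}$$
*Let $G\in H^1(\mathbb T\times\mathbb R)$ be real, and put $g=G_\theta$ and $e=G_\lambda-\beta G_\theta$. Then, for $0<s\le1$,*
$$\int_{\mathbb R}\sum_{|d_k|\le s}|\hat g_k(\lambda)|^2\,d\lambda\le c\,s^{1-2\tau}(\|g\|+\|e\|)^2,$$
*with an absolute constant $c$.*

The size of $\beta$ does not enter the estimate. This matters because $\beta$ will be very large.

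*Proof.* A subscript $j$ denotes composition with the area-preserving map $(\theta,\lambda)\mapsto(\theta+j\omega,\lambda)$. Then
$$\partial_\theta G_j=g_j,\qquad \partial_\lambda G_j=e_j+(\beta_j+j\gamma\nu')g_j .$$
Put $\varsigma=\nu'+\nabla\beta-1$ and $c_j=\int g_0g_j$. For $j\ge1$ we have $\beta_j-\beta_0+j\gamma\nu'=\gamma\sum_{i=0}^{j-1}(1+\varsigma_i)$. Hence the identity $\int dG_0\wedge dG_j=0$ reads
$$jc_j=-\sum_{i=0}^{j-1}\int\varsigma_i\,g_0g_j+\frac1\gamma\int(g_je_0-g_0e_j).\tag{3.2}$$

For $0\le\rho<1$, define
$$P(\rho)=\sum_{j\in\mathbb Z}\rho^{|j|}c_j,\qquad A=\sum_{i\ge0}\rho^ig_{-i},\qquad B=\sum_{i\ge0}\rho^ig_{i+1}.$$
Expanding the squares gives $\|A\|^2=\|B\|^2=P/(1-\rho^2)$. Multiply (3.2) by $\rho^{j-1}$, sum over $j\geq1$, and shift the indices in each integral. This gives
$$\frac12P'=-\int\varsigma AB+\frac1\gamma\int e\,(B-A_{-1}).$$
We may assume $g\ne0$, so that $P>0$. By (3.1) and the Cauchy–Schwarz inequality,
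$$\big(\sqrt P\big)'\le\frac{\tau\sqrt P}{1-\rho}+\frac{2\|e\|}{\gamma\sqrt{1-\rho}} .$$
Multiply by $(1-\rho)^\tau$ and integrate from $1-\gamma$ to $1-\gamma s$. Since $P(1-\gamma)\le2\|g\|^2/\gamma$, we obtain
$$P(1-\gamma s)\le16\,\gamma^{-1}s^{-2\tau}(\|g\|+\|e\|)^2 .$$

Finally,
$$P(\rho)=2\pi\int_{\mathbb R}\sum_k|\hat g_k|^2\frac{1-\rho^2}{|1-\rho e^{ik\omega}|^2}\,d\lambda .$$
For $\rho=1-\gamma s$ and $|d_k|\le s$, the kernel is at least $1/(4\gamma s)$. The lemma follows. ∎

**Lemma 3.2.** *In the setting of Lemma 3.1, let $L\ge K\ge1$. Let $\mathcal D$ be the set of $\lambda$ such that $|d_k|\ge1/L$ for $0<|k|\le2K$. Then*
$$\sum_{0<|k|\le K}|d_k|^{-2}\le cL^2\quad\text{on }\mathcal D,\tag{3.3}$$
*and the function $\Sigma=\sum_{0<|k|\le K}|\hat g_k|/|d_k|$ satisfies*
$$\|\Sigma\|_{L^2(\mathcal D)}\le c_\tau L^{\frac12+\tau}(\|g\|+\|e\|).\tag{3.4}$$

*Proof.* On $\mathcal D$ the points $e^{ik\omega}$, $|k|\le K$, are $\gamma/L$-separated. So at most $csL$ indices with $0<|k|\le K$ satisfy $|d_k|\le s$. This gives (3.3).

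For dyadic $s\in[1/L,1]$, the terms of $\Sigma$ with $s/2<|d_k|\le s$ add up to at most
$$c\,(L/s)^{1/2}\Big(\sum_{|d_k|\le s}|\hat g_k|^2\Big)^{1/2}.$$
By Lemma 3.1, this has $L^2$ norm at most $cL^{1/2}s^{-\tau}(\|g\|+\|e\|)$. The terms with $|d_k|>1$ contribute at most $cK^{1/2}\|g\|$. Summing over $s$ proves (3.4). ∎

## 4. Invariant curves without twist

We now apply Section 3 to families of area-preserving maps close to rotations.

**Theorem 4.1.** *Let $0<\eta<\frac12$. There is $d<1$, and for each $\kappa>0$ there is $\varepsilon_0>0$, such that the following holds. Let $\alpha\in\mathbb R$ and $0<\gamma\le1$. Let $V(x,y,\lambda)$ be defined on $\mathbb T\times[-1,2]^2$, with $\|V\|_{3+\eta}\le\varepsilon_0$. Put $W=\lambda y+V$, and consider the maps $(x,y)\mapsto(x_1,y_1)$ given by*
$$x_1=x+\alpha+\gamma W_y(x,y_1,\lambda),\qquad y=y_1+\gamma W_x(x,y_1,\lambda).\tag{4.1}$$
*Then there are intervals $J_i$ with $\sum|J_i|^d\le\kappa$ such that, for each $\lambda\in[0,1]\setminus\bigcup J_i$, the map (4.1) has an invariant curve which is the graph of a $C^1$ function $\mathbb T\to[-\frac12,\frac32]$.*

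*Proof.* We construct curves depending on $\xi=(I,\lambda)\in[0,1]^2$, where $I$ is the mean height of the curve.

**Step 1: Scales and smoothing.** We choose first a small $\tau=\tau(\eta)>0$, then a large $Q_0$, and finally $\varepsilon_0$. Let $Q_{j+1}=Q_j^{1+\tau}$. At stage $j$ we write $Q=Q_j$ and
$$\sigma=Q^{-1},\qquad K=Q^{1+\tau},\qquad L=Q^{1+2\tau},\qquad r=Q^{-2-4\tau},\qquad \delta=Q^{-\eta/5}.$$
A subscript $+$ refers to stage $j+1$.

The notation $A\preceq B$, or $A=O(B)$, means in this proof that $|A|\le Q^{c\tau}B$ with an absolute constant $c$. Only finitely many such constants occur, so we can take $\tau$ so small that all the factors $Q^{c\tau}$ are below $\delta^{-1/2}$. Factors independent of $Q$ are absorbed by taking $Q_0$ large. We also arrange that $\Delta_j=\sum_{i<j}\delta_i\le\tau/10$ for all $j$.

Extend $V$ to $\mathbb T\times\mathbb R^2$ by a cutoff equal to $1$ on $\mathbb T\times[-\frac12,\frac32]^2$. Let $V_0=0$. Let $V_{j+1}$ be obtained from $V$ by a smooth Fourier multiplier which equals $1$ on frequencies below $Q_j/2$ and vanishes above $Q_j$. Put $W_j=\lambda y+V_j$ and $U=V_{j+1}-V_j$.

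These functions are entire. By the usual smoothing estimates, on a complex strip of width $c\sigma$ the functions $V_j,V_{j+1}$ are small in $C^3$, and
$$|U|\le1,\qquad DU\preceq Q^{-2-\eta}\preceq\delta^5r .\tag{4.2}$$
On the real domain,
$$\|DU\|_{L^2}\preceq Q^{-\frac52-\eta}.\tag{4.3}$$
For $j=0$ these bounds hold because $\varepsilon_0$ is small.

**Step 2: The induction hypotheses.** At stage $j$ we have a compact set $\Pi_j\subset\mathbb R^2$. Using the maximum norm on $\mathbb C^2$, set
$$D_j(l)=\{(\theta,\xi):|\operatorname{Im}\theta|<l\sigma,\ \operatorname{dist}(\xi,\Pi_j)<lr\}.$$
We also have a curve $Z=(h,Y)(\theta,\xi)$, a function $S$ with $S_\theta=Yh_\theta$, and a frequency $\omega=\alpha+\gamma\nu(\xi)$. The functions $h-\theta$, $Y$ and $S-I\theta$ are periodic in $\theta$.

With $\theta'=\theta+\omega+\gamma z$, define the residuals
$$R_1(\theta,z)=\frac{h(\theta')-h(\theta)-\alpha}{\gamma}-\partial_yW_j\big(h(\theta),Y(\theta'),\lambda\big),$$
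$$R_0(\theta,z)=W_j\big(h(\theta),Y(\theta'),\lambda\big)-Y(\theta')\,\frac{h(\theta')-h(\theta)-\alpha}{\gamma}+\frac{S(\theta')-S(\theta)}{\gamma}.$$
We write $R_i(\theta)=R_i(\theta,0)$. Direct differentiation gives
$$\partial_zR_0=-\gamma Y_\theta(\theta')\,R_1,\tag{4.4}$$
$$\partial_\theta R_0(\theta)=h_\theta\,\big(\partial_xW_j(h,Y^\omega,\lambda)+\nabla Y\big)-Y_\theta^\omega R_1(\theta).\tag{4.5}$$

The hypotheses are the following.

**(A)** The functions $Z,S,\nu$ are holomorphic on $D_j(3)$ and real at real points. They satisfy
$$|h_\theta-1|,\ |Y_\theta|,\ |D_\xi(\nu-\lambda)|\le\Delta_j,\qquad |D_\xi Z|\le2\sigma/r .$$

**(B)** On $D_j(1)$,
$$|R_0(\theta)-[R_0]|\le\delta^5r^2,\qquad |R_1(\theta)|\le\delta^3r .$$

**(C)** The restrictions of $h,Y,\nu$ to the real points of $D_j(1)$ have smooth extensions to $\mathbb T\times\mathbb R^2$, equal to $\theta,I,\lambda$ for large $|\xi|$. Define $\varphi(x,\xi)$ and $\psi(x,\xi)$ by
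$$h^\omega=h+\alpha+\gamma\varphi(h,\xi),\qquad Y^\omega=\psi(h,\xi).$$
Then, everywhere,
$$|h_\theta-1|,\ |D(\nu-\lambda)|,\ |D(\varphi-\lambda)|,\ |D(\psi-I)|\le\Delta_j .$$

By (A), on $D_j(3)$ the imaginary parts of $Z$ and $\omega$ are at most $c\sigma$ and $cr$ respectively. So the estimates of Step 1 apply there. At stage $0$ the hypotheses hold with $\Pi_0=[0,1]^2$, $Z=(\theta,I)$, $S=I\theta$ and $\nu=\lambda$.

**Step 3: Exclusion of parameters.** Use the extensions in (C), and set
$$G=U(h,Y^\omega,\lambda),\qquad \beta=h_\lambda/h_\theta .$$
The operator $\partial_\lambda-\beta\partial_\theta$ annihilates $h$. Applying it to the definition of $\varphi$ gives
$$\partial_\lambda\nu+\nabla\beta=\varphi_\lambda/h_\theta^\omega .$$
So (3.1) holds for every $I$. Furthermore,
$$G_\theta=h_\theta(U_x+U_y\psi_x),\qquad G_\lambda-\beta G_\theta=U_y\psi_\lambda+U_\lambda .$$
The map $(\theta,I,\lambda)\mapsto(h,Y^\omega,\lambda)$ is a diffeomorphism with Jacobian close to $1$. Hence both of these functions have $L^2$ norm at most $c\|DU\|_{L^2}$.

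Apply (3.4) for each $I$, square, and integrate in $I$. By (4.3), on the set of $\xi$ where $|d_k|\ge1/L$ for all $0<|k|\le2K$, we have
$$\|\Sigma\|_{L^2}\preceq Q^{\frac12}\,Q^{-\frac52-\eta}\preceq\delta^5r .\tag{4.6}$$

Consider the closed squares of a grid of side $r_+$ that meet $\Pi_j$. We discard two kinds of squares.

- First discard each square containing a point where $|d_k|<2/L$ for some $0<|k|\le2K$. Since $KLr=Q^{-\tau}$, we have $|d_k|<3/L$ throughout such a square. For fixed $k$ and $I$, the corresponding $\lambda$ in a bounded interval have measure at most $c/L$, because $\partial_\lambda\nu$ is close to $1$. So these squares have total area at most $cK/L=cQ^{-\tau}$.
- Next discard each remaining square on which the mean of $\Sigma^2$ exceeds $(\delta^4r)^2$. By (4.6), their total area is $O(\delta^2)$.

Let $\Pi_{j+1}$ be the union of the squares that are left. The discarded area is at most $cQ^{-\tau}$.

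**Step 4: The corrections.** Let $\mathcal P$ be the projection onto the Fourier modes $0<|k|\le K$. On $D_j(\frac12)$, the modes $|k|>K$ of a function bounded on $D_j(1)$ add up to at most $Q^{-10}$ times its bound, since $K\sigma=Q^\tau$.

Put
$$M=\partial_zR_1(\theta,0)=h_\theta^\omega-\gamma\,\partial_y^2W_j\,Y_\theta^\omega ,$$
which is close to $1$. Define trigonometric polynomials $\chi_0,\chi_1,v$ with zero mean, and a function $\hat\nu(\xi)$, by
$$\nabla\chi_0=-\mathcal PR_0,\qquad \nabla\chi_1=-\mathcal PG,\qquad \nabla v=-\mathcal P(R_1/M),\qquad \hat\nu=-[R_1/M].$$

Let $\xi_0$ be the centre of a retained square. On the complex polydisc $|\xi-\xi_0|<r/2$ we have $|d_k(\xi)|\ge\frac12|d_k(\xi_0)|$ for $0<|k|\le K$, again because $KLr=Q^{-\tau}$. By (3.3) and Parseval's identity, solving each of these equations costs a factor at most $cL$ in the supremum norm over real $\theta$. A derivative costs a factor $K$. Therefore, for real $\theta$,
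$$\partial_\theta\chi_0\preceq\delta^5r,\qquad v\preceq\delta^3\sigma,\qquad \hat\nu\preceq\delta^3r,\qquad |\partial_\theta\chi_1|\le Q^3 .$$

The last bound is improved by Step 3. Fix a real $\theta$, and replace $\xi\mapsto\partial_\theta\chi_1$ by its Taylor polynomial at $\xi_0$ of fixed degree greater than $7/\tau$. Since $r_+/r\le Q^{-2\tau}$, the error is at most $Q^{-10}$ for $|\xi-\xi_0|\le6r_+$. On the real square we have $|\partial_\theta\chi_1|\le\Sigma$, so the root mean square of the polynomial there is $O(\delta^4r)$. All norms on polynomials of fixed degree are equivalent. Hence $\partial_\theta\chi_1\preceq\delta^4r$ for $|\xi-\xi_0|\le6r_+$.

A trigonometric polynomial of degree $K=1/\sigma_+$ grows by at most a factor $e^5$ on $|\operatorname{Im}\theta|\le5\sigma_+$. With $\chi=\chi_0+\chi_1$, we conclude that on $D_{j+1}(5)$
$$\chi_\theta\preceq\delta^4r,\qquad v\preceq\delta^3\sigma,\qquad v_\theta\preceq\delta^3,\qquad \hat\nu,\ \nabla v\preceq\delta^3r .\tag{4.7}$$

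Set $\hat Y=Y+\chi_\theta/h_\theta$ and $\hat S=S+\chi$. The new objects are
$$(h_+,Y_+,S_+)(\theta)=(h,\hat Y,\hat S)\big(\theta+v(\theta)\big),\qquad \nu_+=\nu+\hat\nu .$$
They are holomorphic on $D_{j+1}(4)$, and the relation $S_\theta=Yh_\theta$ is preserved. Moreover $Z_+-Z\preceq\delta^3\sigma$. Cauchy's estimates give (A) at stage $j+1$.

**Step 5: The new residuals.** All shifts of $\theta$ below have imaginary parts much smaller than $\sigma_+$, so they stay in the domains where (4.7) holds.

Let $\hat R_0,\hat R_1$ be the residuals of $(h,\hat Y,\hat S)$ for $W_{j+1}$ and the old frequency. By (4.2), (4.7) and Taylor's formula,
$$\hat R_1(\theta,z)=R_1(\theta,z)+O(\delta^4r)\qquad(|z|\le r),$$
$$\hat R_0(\theta)=R_0(\theta)+G+\nabla\chi-R_1(\theta)(\hat Y-Y)^\omega+O(\delta^8r^2).$$
By the choice of $\chi$, the last expression equals a function of $\xi$ plus $O(\delta^7r^2)$.

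The residuals at stage $j+1$ are $\hat R_i(\theta+v,z_*)$, where
$$z_*=\hat\nu+\frac{v(\theta+\omega+\gamma\hat\nu)-v(\theta)}{\gamma}=-\frac{R_1(\theta)}{M(\theta)}+O(\delta^6r).$$
In particular $z_*\preceq\delta^3r$. Cauchy's estimates give
$$\partial_\theta R_1(\theta)\preceq\delta^3r/\sigma,\qquad M_\theta\preceq1/\sigma,\qquad \partial_z^2R_1\preceq1/\sigma .$$
Hence
$$\hat R_1(\theta+v,z_*)=R_1(\theta)+M(\theta)z_*+O(\delta^4r)=O(\delta^4r).$$

On the segment from $z=0$ to $z=z_*$ we have $\hat R_1\preceq\delta^3r$. So (4.4), applied to $\hat R_0$, shows that $\hat R_0(\theta+v,z_*)$ equals a function of $\xi$ plus $O(\delta^6r^2)$.

Both residuals are smaller than required in (B) by a full factor $\delta$. This absorbs the factors $Q^{c\tau}$ and the passage from $\delta,r$ to $\delta_+,r_+$. Thus (B) holds at stage $j+1$.

**Step 6: The extensions.** Choose a smooth function $0\le\zeta(\xi)\le1$ which equals $1$ within distance $r_+$ of $\Pi_{j+1}$, vanishes beyond distance $2r_+$, and satisfies $|D\zeta|\le c/r_+$. Define the new extensions by the formulas of Step 4, with $\chi,v,\hat\nu$ replaced by $\zeta\chi,\zeta v,\zeta\hat\nu$. On the support of $\zeta$, the old extensions agree with the holomorphic functions.

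Regard $\zeta$ as an independent complex variable with $|\zeta|\le2$. The estimates above remain valid, in particular
$$h_+-h\preceq\delta^3\sigma,\qquad \nu_+-\nu\preceq\delta^3r,\qquad z_*\preceq\delta^3r .$$
Put $\vartheta=\theta+\zeta v(\theta)$. At the point $x=h_+(\theta)=h(\vartheta)$ we have
$$\varphi_+-\varphi=\frac{h(\vartheta+\omega+\gamma z_*)-h(\vartheta+\omega)}{\gamma},\qquad \psi_+-\psi=\hat Y(\vartheta+\omega+\gamma z_*)-Y(\vartheta+\omega).$$
Both differences are holomorphic in $(\theta,\xi,\zeta)$ and are $O(\delta^3r)$.

Now substitute $\zeta=\zeta(\xi)$. By Cauchy's estimates, the $\theta$-derivatives of these two differences are $O(\delta^3r/\sigma)$ and their $\xi$-derivatives are $O(\delta^3)$. Also $D_\xi h_+\preceq\sigma/r$. Hence their derivatives in the variables $(x,\xi)$ are $O(\delta^3)$. The same bound holds for $\partial_\theta(h_+-h)$ and $D(\nu_+-\nu)$. This proves (C) at stage $j+1$.

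**Step 7: Conclusion.** Suppose that $\xi\in[0,1]^2$ lies in no discarded square. Then $\xi\in\Pi_j$ for all $j$. The frequencies converge, and the curves converge in $C^1$ to a curve $(h,Y)$ with $|h_\theta-1|\le\frac12$ and $|Y-I|\le\frac12$.

By (B) and Cauchy's estimate, $R_1$ and $\partial_\theta R_0$ tend to zero. In view of (4.5), the limit satisfies
$$h^\omega=h+\alpha+\gamma W_y(h,Y^\omega,\lambda),\qquad Y=Y^\omega+\gamma W_x(h,Y^\omega,\lambda).$$
So the curve is an invariant graph of (4.1).

At stage $j$, at most $cQ_j^{-\tau}r_{j+1}^{-2}$ squares are discarded, and $r_{j+1}\ge Q_j^{-3}$. Put $d=1-\tau/6$. For fixed $I$, the discarded squares cut out intervals $J_i$ of values of $\lambda$, and
$$\int_0^1\sum_i|J_i|^d\,dI\le c\sum_jQ_j^{-\tau}r_{j+1}^{d-1}\le c\sum_jQ_j^{-\tau/2}.$$
This is less than $\kappa$ if $Q_0$ is large. Choosing a suitable $I$ completes the proof. ∎

## 5. Bounded solutions under $L^p$ forcing

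We now combine Sections 2 and 4. The last ingredient is the usual confinement argument.

**Lemma 5.1.** *Fix $a,b$ and a compact annulus in $\{E>0\}$. Suppose that, for a sequence $\varepsilon\to0$, the map $F_\varepsilon$ has an invariant curve winding around this annulus. Then all solutions of (1.1) are bounded.*

*Proof.* All the maps $F_\varepsilon$ are rescalings, by $E\mapsto E/\varepsilon^2$, of one return map $F$ for $x-q$. This map is defined and injective at large energies, and it has invariant curves whose heights tend to infinity. The closed annulus between two of these curves is invariant under $F$ and $F^{-1}$.

A large solution returns to the section in bounded time, and its amplitude changes by at most a fixed factor during one turn. Given a solution, choose two of the curves far above its initial amplitude and far apart from each other. If the solution were unbounded, one of its section points would lie between them. Then all of its section points would, and the solution would be bounded. ∎

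**Proof of Theorem 1.1.** Rescaling $t$ and $x$ transforms (1.2) into (1.1) with coefficients $a/\Omega^2$ and $b/\Omega^2$. The period $T$ of the rescaled equation is proportional to $\Omega$. It therefore suffices to consider $T=\alpha+\gamma\lambda$ with $\lambda\in[0,1]$, for fixed $\alpha>\gamma$ and $0<\gamma\le1$. Countably many such intervals cover $(0,\infty)$.

Put $E=y+2$. By Lemma 2.1, the map $F_\varepsilon$ has the form (4.1) with $V=\varepsilon\mathcal V_\varepsilon/\gamma$, and $\|V\|_{3+\eta}\to0$. By Theorem 4.1 there are $\varepsilon_l\to0$ and sets $\mathcal E_l$ with two properties. The set $\mathcal E_l$ is covered by intervals with $\sum|J_i|^d\le1/l$, and $F_{\varepsilon_l}$ has an invariant graph for each $\lambda\in[0,1]\setminus\mathcal E_l$.

By Lemma 5.1, an unbounded solution can exist only if
$$\lambda\in\bigcup_k\bigcap_{l\ge k}\mathcal E_l .$$
This set has zero $d$-dimensional Hausdorff measure, and $d$ depends only on $\eta$, hence only on $p$.

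Finally, the set of $(a,b)$ for which (1.1) has an unbounded solution is the projection of a Borel set, so it is Lebesgue measurable. It meets every ray from the origin in a null set, so it is null. ∎

**Proof of Theorem 1.2.** Here $a,b$ are fixed and $\bar w$ has no zeros. We first perform two averaging transformations, as in [14, 21]. We then use the energy as the parameter of Theorem 4.1.

Say that a family of exact symplectic maps $F_0+\varepsilon\Psi_\varepsilon$ has *principal part* $\mathcal K$ if, on compact annuli, $\Psi_\varepsilon$ is bounded in $X^{2+\eta}$ and converges uniformly to $(\mathcal K_E,-\mathcal K_t)$. By (X1) and (X2), this is equivalent to having a generating function $TE+\varepsilon\mathcal V_\varepsilon$, with $\mathcal V_\varepsilon$ bounded in $X^{3+\eta}$ and converging uniformly to $\mathcal K$. By Lemma 2.1, $F_\varepsilon$ has principal part $\sqrt{2E/a}\,w(t)$.

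**Step 1: Removing the nonresonant modes.** Let $\phi$ be a trigonometric polynomial. Conjugate $F_\varepsilon$ by the time-$\varepsilon$ map of the Hamiltonian $\sqrt{2E/a}\,\phi(t)$. By (X1), the new family has principal part
$$\sqrt{2E/a}\,\big(w(t)+\phi(t)-\phi(t+T)\big).$$
We can choose $\phi$ to cancel any finite number of the modes of $w-\bar w$. The principal part then equals $\sqrt{2E/a}\,(\bar w+\tilde w)$, with $\tilde w$ as small as we wish in $H^{7/2+\eta}$.

**Step 2: Action-angle variables.** Let $\Theta(0)=0$ and $\Theta'=\bar w^{-2}/[\bar w^{-2}]$, and put
$$\Gamma(t,E)=\big(\Theta(t),\,E/\Theta'(t)\big).$$
This map is of class $X^{3+\eta}$ and preserves $E\,dt$. It commutes with $F_0$, because $\bar w$ is either constant or $2\pi/m$-periodic. Moreover,
$$\Gamma\circ(F_0+\varepsilon\Psi_\varepsilon)=F_0\circ\Gamma+\varepsilon\int_0^1D\Gamma(F_0+s\varepsilon\Psi_\varepsilon)\,\Psi_\varepsilon\,ds .$$
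By (X1), conjugation by $\Gamma$ therefore replaces a principal part $\mathcal K$ by $\mathcal K\circ\Gamma^{-1}$.

Call the new coordinates $(x,J)$. The principal part is now
$$c_0\sqrt J+\tilde{\mathcal K},\qquad c_0\ne0,\qquad \|\tilde{\mathcal K}\|_{3+\eta}\le c\|\tilde w\|_{H^{7/2+\eta}} .$$
Let $TJ+\varepsilon\mathcal V_\varepsilon(x,J)$ be the corresponding generating function.

**Step 3: Localization.** For $\lambda\in[-1,2]$, define $J_\lambda\in[\frac1{100},\frac14]$ by
$$\frac{c_0}{2\sqrt{J_\lambda}}=3c_0+|c_0|\lambda .$$
Put $J=J_\lambda+\ell y$, with $\ell>0$ small. In the variables $(x,y)$ the map has the form (4.1), with $\alpha=T+3c_0\varepsilon$, $\gamma=|c_0|\varepsilon$ and
$$V=\frac1{|c_0|\ell}\Big(\mathcal V_\varepsilon(x,J_\lambda+\ell y)-c_0\sqrt{J_\lambda}-\frac{c_0\ell y}{2\sqrt{J_\lambda}}\Big).$$
Hence
$$\|V\|_{3+\eta/2}\le c\ell+c_\ell\,\|\mathcal V_\varepsilon-c_0\sqrt J\|_{3+\eta/2}.$$

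Choose first $\ell$, then $\phi$, and then let $\varepsilon$ be small. By (X2), the right side can be made smaller than the constant $\varepsilon_0$ of Theorem 4.1 for $\eta/2$ and $\kappa=\frac12$. The exceptional intervals do not cover $[0,1]$, and every remaining $\lambda$ gives an invariant curve of the same map. So $F_\varepsilon$ has an invariant curve in a fixed compact annulus for every small $\varepsilon$. Lemma 5.1 completes the proof. ∎

## 6. Application

We finish with the square-wave equation (1.3).

**Proof of Theorem 1.3.** Here $\omega_0=3/4$ and $T=3\pi/2$. The forcing has period $\pi/2$, so $w=\bar w$. The function $C$ is even, and
$$C(s)=\cos2s\quad\text{on }[0,\tfrac\pi4],\qquad C(s)=-2\sin(s-\tfrac\pi4)\quad\text{on }[\tfrac\pi4,\tfrac{3\pi}4].$$
Let $B(s)=C(s-\frac\pi2)+C(s)+C(s+\frac\pi2)$. This function is even and $\pi/2$-periodic, and
$$B(s)=\cos2s-2\sqrt2\cos s\qquad(|s|\le\pi/4).$$
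It decreases strictly on $[0,\pi/4]$, and its integral over a period is $-3$. By (2.4),
$$w(t)=-3\mu+b_0(t),\qquad b_0(t)=3+2\int_{-\pi/8-t}^{\pi/8-t}B(s)\,ds .$$
The function $b_0$ is even and $\pi/2$-periodic. For $0<t<\pi/4$,
$$b_0'(t)=2B(\tfrac\pi8+t)-2B(\tfrac\pi8-t)<0 .$$
Its extreme values are
$$b_0(0)=-b_0(\pi/4)=3+\sqrt2-8\sqrt2\sin\tfrac\pi8=3\mu_* .$$

If $|\mu|>\mu_*$, then $w$ has no zeros. By Theorem 1.2, all solutions are bounded.

If $|\mu|<\mu_*$, there is $t_*$ with $w(t_*)=0$ and $w'(t_*)<0$. We use the argument of Alonso and Ortega [1]. By Lemma 2.1 and (X2), as $E\to\infty$ the unscaled return map satisfies
$$t_3=t+\frac{3\pi}2+\frac{w(t)+o(1)}{\sqrt{8E}},\qquad \sqrt{E_3}=\sqrt E-\frac{w'(t)}{\sqrt8}+o(1).$$
For small $\rho$ and large $E_0$, it therefore maps the region
$$\{\operatorname{dist}(t-t_*,\tfrac\pi2\mathbb Z)\le\rho,\ E\ge E_0\}$$
into itself. In that region it increases $\sqrt E$ by at least a fixed positive amount at each step. Every solution starting there is unbounded. ∎
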